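\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{sdefinitions}[theorem]{Some definitions}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\mA}{\mathscr{A}}
\newcommand{\W}{\mathscr{WAP}}
\newcommand{\UC}{\mathscr{UC}}
\newcommand{\Li}{L^\infty(\G)}
\newcommand{\Lo}{L^1(\G)}
\newcommand{\Co}{C_0(\G)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Young's theorem for quantum groups]{Orthogonal translates of normal states and Young's theorem for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

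\keywords{Arens regularity, locally compact quantum group, orthogonal set, support projection, invariant mean, free quantum group}
\subjclass[2020]{Primary 46L67; Secondary 43A07, 43A20, 43A60}

\begin{abstract}
Young proved that the group algebra of an infinite locally compact group is never Arens regular. We determine how much of this theorem holds for a locally compact quantum group $\G$.

The main tool is a family of convolution translates of normal states that are carried by orthogonal projections. It is indexed by the least size $\kappa(\G)$ of an approximate unit of $\Co$, and it exists for every non-compact $\G$.

We prove that
\begin{enumerate}
\item if $\G$ is not compact, then $\Li/\W(\G)$ contains an isometric copy of $\ell^\infty(\kappa(\G))$, so Arens regularity of $\Lo$ forces compactness,
\item if $\G$ is co-amenable, then $\Lo$ is Arens regular only when $\G$ is finite,
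\item if $\G$ is amenable and not compact, then it has exactly $2^{2^{\kappa(\G)}}$ invariant means,
\item co-amenability cannot be omitted in (2): the convolution algebras of the free quantum groups $O_N^+$ and $U_N^+$ for $N\ge3$, and $S_N^+$ for $N\ge5$, are Arens regular.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}

The multiplication of a Banach algebra $\mA$ can be carried to $\mA^{**}$ by taking weak$^*$ limits in one variable at a time. If $\phi,\psi\in\mA^{**}$ are the weak$^*$ limits of bounded nets $(a_\alpha)$ and $(b_\beta)$ in $\mA$, the two possible orders give the two products of Arens \cite{arens}:
\begin{equation}\label{products}
\langle\phi\,\square\,\psi,f\rangle=\lim_\alpha\lim_\beta\langle f,a_\alpha b_\beta\rangle,
\qquad
\langle\phi\,\lozenge\,\psi,f\rangle=\lim_\beta\lim_\alpha\langle f,a_\alpha b_\beta\rangle
\end{equation}
for $f\in\mA^*$. The functional $f$ is \emph{weakly almost periodic} when $b\mapsto f(\,\cdot\,b)$ is a weakly compact operator from $\mA$ to $\mA^*$. By Grothendieck's criterion, this happens exactly when the two limits in \eqref{products} always agree, see \cite{pym}. These functionals form a closed subspace $\W(\mA)$, and $\mA$ is \emph{Arens regular} when $\W(\mA)=\mA^*$.

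The opposite situation, extreme non-Arens regularity, was singled out by Granirer \cite{granirer}. We use it in the strong form of Filali and Galindo \cite{FGorth}: $\mA$ is \emph{isometrically enAr} when there is a linear isometry of $\mA^*$ into $\mA^*/\W(\mA)$.

For a locally compact group $G$, Young \cite{young} proved that $L^1(G)$ is Arens regular only when $G$ is finite. In all other cases it is isometrically enAr \cite{FG}. The Fourier algebra $A(G)$ can be Arens regular only if $G$ is discrete (Forrest \cite{forrest}), and for amenable $G$ only if $G$ is finite (Lau and Wong \cite{LW}). Its extreme non-Arens regularity was studied in \cite{granirer,Hu97,FGenar,FGorth}.

A closely related line of work counts topologically invariant means. When $G$ is amenable and not compact, $L^\infty(G)$ has $2^{2^{\kappa}}$ of them, where $\kappa$ is the compact covering number of $G$. This is due to Chou \cite{chou76} for discrete groups and to Lau and Paterson \cite{LP} in general. When $G$ is not discrete, $VN(G)$ has $2^{2^{\chi}}$ of them, where $\chi$ is the local weight of $G$. This is due to Chou \cite{chou82} for metrizable groups and to Hu \cite{Hu95} in general.

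Both $L^1(G)$ and $A(G)$ are convolution algebras $\Lo$ of locally compact quantum groups, in the sense of Kustermans and Vaes \cite{KV,KV2}. For $A(G)$, the quantum group is compact when $G$ is discrete, and co-amenable when $G$ is amenable. The theorems above thus lead to the following problems.
\begin{enumerate}
\item[(A)] Does Arens regularity of $\Lo$ force $\G$ to be compact?
\item[(B)] Does it force $\G$ to be finite, at least when $\G$ is co-amenable?
\item[(C)] How many invariant means does an amenable $\G$ have? In particular, does uniqueness of the mean characterize compactness?
\end{enumerate}

Weak almost periodicity and uniform continuity over quantum groups were studied by Runde \cite{runde09}. The closest earlier work on these problems is that of Hu, Neufang and Ruan \cite{HNR}. They obtained quantum versions of the theorems of Young and Forrest under supplementary hypotheses, which involve amenability, co-amenability, separability or topological centres. Their results were refined in \cite{GNN}. In particular, the compact co-amenable case of (B) is known, see also \cite[Section 4]{youn}. We have found no general solution of (A), (B) or (C) in the literature, and we give one here.

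Our starting point is the method of Filali and Galindo \cite[Section 3]{FGorth}. They arrange the two triangles of products $\{a_\alpha b_\beta:\alpha<\beta\}$ and $\{a_\alpha b_\beta:\beta<\alpha\}$ close to an orthogonal $\ell_1$-set in the predual of a von Neumann algebra. Sums of support projections then prescribe the two limits in \eqref{products} independently. In their applications, the orthogonal sets come from points of the group, or from subgroups and approximately invariant nets. A general quantum group need not offer any of these. We translate instead by states of $\Co$ that vanish on prescribed elements. These states need not be normal, but the translates are, because $\Lo$ is an ideal in $\Co^*$.

\section{Outline of the paper}

The following cardinal governs the non-compact case.

\begin{definition}
For a locally compact quantum group $\G$, let $\kappa(\G)$ be the least cardinality of the set of terms of an approximate unit of $\Co$ made of positive contractions.
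\end{definition}

Thus $\kappa(\G)=1$ when $\G$ is compact, and $\kappa(\G)$ is infinite otherwise. When $\Co=C_0(G)$ with $G$ non-compact, it is the compact covering number of $G$. When $\Co=C_r^*(G)$ with $G$ non-discrete, it is the local weight of $G$, see Remark \ref{classical}.

In Section 3 we construct $\kappa(\G)$ many orthogonal translates in any non-compact quantum group. We arrange them in triangles to prove Theorem \ref{main}, which answers (A) affirmatively.

Section 4 starts with a compactness property of convolution operators. It gives Young's theorem for all co-amenable quantum groups (Theorem \ref{young}). Together with the orthogonal translates, it also solves (C) (Theorem \ref{means}). The theorems of Chou, Lau--Paterson and Hu are special cases of this result.

In the last section we show that (B) has a negative answer without co-amenability. We decide Arens regularity for every member of the three families $O_N^+$, $U_N^+$ and $S_N^+$ (Corollary \ref{freecor}). We do not characterize the compact quantum groups with Arens regular algebra. In particular, we do not address the case of $A(G)$ for discrete non-amenable $G$, which is discussed in \cite[Section 5]{LU}.

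\section{Orthogonal translates and weakly almost periodic functionals}

\begin{sdefinitions}
The references for this material are \cite{KV,KV2,BT}.
\begin{enumerate}
\item A \emph{locally compact quantum group} $\G$ is a von Neumann algebra $\Li$ with a normal, unital, coassociative $*$-homomorphism $\Delta\colon\Li\to\Li\,\bar\otimes\,\Li$ that admits a left and a right Haar weight. We represent $\Li$ on the GNS space $H$ of the left Haar weight $\varphi$. The GNS map is $\Lambda\colon\mathfrak N_\varphi\to H$ and the modular conjugation is $J$. Every normal functional has the form $\omega_{\xi,\eta}(x)=\langle x\xi,\eta\rangle$.
\item The predual $\Lo$ is a Banach algebra for $\mu*\nu=(\mu\otimes\nu)\Delta$. We write $P(\G)$ for the set of normal states and $\W(\G)$ for $\W(\Lo)$.
\item The reduced $C^*$-algebra of $\G$ is $\Co$, and $M(\G)=\Co^*$. We call $\G$ \emph{compact} if $\Co$ is unital, \emph{finite} if $\Li$ is finite dimensional, and \emph{co-amenable} if $\Lo$ has a bounded approximate identity. In the last case $M(\G)$ has an identity, which is a character of $\Co$.
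\item The space $\UC(\G)$ is the intersection of the closed linear span of the elements $(\omega\otimes\iota)\Delta(x)$ with that of the elements $(\iota\otimes\omega)\Delta(x)$, where $\omega\in\Lo$ and $x\in\Li$.
\end{enumerate}
\end{sdefinitions}

We use the following standard facts from \cite{KV,KV2}.
\begin{enumerate}
\item[(F1)] $\Co$ is weak$^*$ dense in $\Li$, and $\Co\cap\mathfrak N_\varphi$ is norm dense in $\Co$. The products $\Delta(a)(b\otimes1)$, with $a,b\in\Co$, span a dense subspace of the minimal tensor product $\Co\otimes\Co$.
\item[(F2)] For $a\in\Co$ and $\mu\in M(\G)$, the slices $(\mu\otimes\iota)\Delta(a)$ and $(\iota\otimes\mu)\Delta(a)$ lie in $\Co$. Convolution makes $M(\G)$ a Banach algebra in which products of states are states. Restriction identifies $\Lo$ isometrically with a two-sided ideal of $M(\G)$.
\item[(F3)] There is a unitary multiplier $W$ of $\Co\otimes K(H)$ such that
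\[(\mu\otimes\iota)(W^*)\Lambda(y)=\Lambda\bigl((\mu\otimes\iota)\Delta(y)\bigr)\qquad(\mu\in\Lo,\ y\in\mathfrak N_\varphi).\]
\item[(F4)] Composition with the unitary antipode is an isometric anti-automorphism of $\Lo$ that preserves $P(\G)$.
\end{enumerate}
By (F1), every approximate unit of $\Co$ converges strongly to $1$. The support projection of a normal state or of a positive operator is denoted by $S(\cdot)$.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{sum}
Let $(p_i)_{i\in I}$ be pairwise orthogonal projections in $\Li$. For $z\in\ell^\infty(I)$, let $P_z=\sum_iz_ip_i$, a strongly convergent sum. Then $\|P_z\|\le\|z\|_\infty$. If a state $\rho$ satisfies $\rho(p_i)\ge1-\epsilon$, then
\[|\rho(P_z)-z_i|\le2\epsilon\|z\|_\infty.\]
\end{lemma}

\begin{proof}
The norm estimate is clear. The operator $P_z-z_i1$ has norm at most $2\|z\|_\infty$ and lies in the corner determined by $1-p_i$. On that corner $\rho$ has norm at most $\epsilon$.
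\end{proof}

The next lemma provides the substitute for points near infinity.

\begin{lemma}\label{escape}
Let $\G$ be non-compact.
\begin{enumerate}
\item If $a\in\Co_+$ and $\delta>0$, then $\theta(a)<\delta$ for some state $\theta$ of $\Co$.
\item If $\kappa(\G)$ is uncountable and $B\subseteq\Co$ has cardinality less than $\kappa(\G)$, then some state of $\Co$ vanishes on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $a\ge\delta1$ in $\Co^{**}$, and the functional calculus puts $1$ in $\Co$.

(2) The $C^*$-algebra $C$ generated by $B$ has density character less than $\kappa(\G)$. So it has an approximate unit consisting of fewer than $\kappa(\G)$ positive contractions. This net is a right approximate unit for the closed left ideal $L$ of $\Co$ generated by $C$. Its terms are self-adjoint, so the definition of $\kappa(\G)$ gives $L\ne\Co$. Every proper closed left ideal of a $C^*$-algebra is annihilated by a state \cite[Section 2.9]{dixmier}.
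\end{proof}

Let now $\G$ be non-compact and write $\kappa=\kappa(\G)$, regarded as an initial ordinal. For $\gamma<\kappa$, put
\[
\epsilon_\gamma=\begin{cases}1/(\gamma+1),&\text{if }\kappa=\aleph_0,\\0,&\text{if }\kappa>\aleph_0.\end{cases}
\]
In both cases $\epsilon_\gamma\to0$ along every free ultrafilter on $\kappa$.

\begin{lemma}\label{translates}
Suppose that a rule assigns to each $\gamma<\kappa$ and each family $(\theta_\beta)_{\beta<\gamma}$ of states of $\Co$ a set $F_\gamma\subseteq P(\G)\times P(\G)$. Suppose that $F_\gamma$ is finite when $\gamma$ is finite, and that $|F_\gamma|\le|\gamma|$ otherwise. Then there are states $(\theta_\gamma)_{\gamma<\kappa}$ of $\Co$ and pairwise orthogonal projections $(p_\gamma)_{\gamma<\kappa}$ in $\Li$ such that
\begin{equation}\label{carry}
(\mu*\theta_\gamma*\nu)(p_\gamma)\ge1-\epsilon_\gamma\qquad\text{for all }\gamma<\kappa\text{ and }(\mu,\nu)\in F_\gamma.
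\end{equation}
\end{lemma}

\begin{proof}
For $a\in\Co_+$ and $\mu,\nu\in P(\G)$, put
\[a^{\mu,\nu}=(\iota\otimes\nu)\Delta\bigl((\mu\otimes\iota)\Delta(a)\bigr).\]
By (F2), $a^{\mu,\nu}\in\Co_+$. Also by (F2), for every state $\theta$ of $\Co$ the functional $\mu*\theta*\nu$ is a normal state, and
\begin{equation}\label{move}
(\mu*\theta*\nu)(a)=\theta(a^{\mu,\nu}).
\end{equation}

Suppose first that $\kappa=\aleph_0$. Enumerate the terms of an approximate unit as $e_1,e_2,\dots$ and let $h=\sum_n2^{-n}e_n$. Then $0\le h\le1$ and $h$ has trivial kernel in $H$. We choose the states $\theta_n$ together with numbers $1=t_0>t_1>\dots>0$.

Given $t_n$ and $F_n$, Lemma \ref{escape}(1) provides $\theta_n$ with
\[\theta_n\Bigl(\sum_{(\mu,\nu)\in F_n}h^{\mu,\nu}\Bigr)<t_n\epsilon_n/2.\]
By \eqref{move}, each of the finitely many states $\rho=\mu*\theta_n*\nu$, $(\mu,\nu)\in F_n$, satisfies
\[\rho\bigl(\one_{(t_n,1]}(h)\bigr)\le\rho(h)/t_n<\epsilon_n/2.\]
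These states are normal and $\one_{\{0\}}(h)=0$. So we can choose $t_{n+1}\in(0,t_n)$ such that $\rho(\one_{[0,t_{n+1}]}(h))<\epsilon_n/2$ for all of them. The projections $p_n=\one_{(t_{n+1},t_n]}(h)$ are pairwise orthogonal and satisfy \eqref{carry}.

Suppose now that $\kappa>\aleph_0$. For each $\rho\in P(\G)$ there is $e_\rho\in\Co_+$ with $S(\rho)\le S(e_\rho)$. Indeed, take positive contractions $e_n\in\Co$ with $\rho(e_n)\to1$ and put $e_\rho=\sum_n2^{-n}e_n$. Then $e_n\le S(e_\rho)$ for all $n$, so $\rho(S(e_\rho))=1$.

Assume that $\theta_\beta$ has been chosen for all $\beta<\gamma$, and let
\[\Psi=\{\mu*\theta_\beta*\nu:\beta<\gamma,\ (\mu,\nu)\in F_\beta\}.\]
The set $\{e_\rho^{\mu,\nu}:\rho\in\Psi,\ (\mu,\nu)\in F_\gamma\}$ has cardinality at most $\max(|\gamma|,\aleph_0)<\kappa$. By Lemma \ref{escape}(2), some state $\theta_\gamma$ vanishes on it.

Let $(\mu,\nu)\in F_\gamma$ and $\rho\in\Psi$. By \eqref{move}, the normal state $\mu*\theta_\gamma*\nu$ vanishes at $e_\rho$, hence at $S(e_\rho)$. Its support is therefore orthogonal to $S(\rho)$. It follows that the projections
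\[p_\gamma=\bigvee_{(\mu,\nu)\in F_\gamma}S(\mu*\theta_\gamma*\nu)\]
are pairwise orthogonal, and they satisfy \eqref{carry}.
\end{proof}

\subsection{Weak almost periodicity}

We use the double limit criterion in the following form.

\begin{lemma}\label{dist}
Let $(a_\alpha)_{\alpha\in I}$ and $(b_\beta)_{\beta\in I'}$ be families in $P(\G)$, and let $\mathcal U$ and $\mathcal V$ be ultrafilters on $I$ and $I'$. If $g\in\Li$ satisfies
\[\lim_{\alpha\to\mathcal U}\lim_{\beta\to\mathcal V}\langle g,a_\alpha*b_\beta\rangle=t
\quad\text{and}\quad
\lim_{\beta\to\mathcal V}\lim_{\alpha\to\mathcal U}\langle g,a_\alpha*b_\beta\rangle=-t,\]
then $\|g-f\|\ge|t|$ for every $f\in\W(\G)$.
\end{lemma}

\begin{proof}
The two iterated limits for $f$ have a common value $s$. Hence $\|g-f\|\ge\max(|t-s|,|t+s|)\ge|t|$.
\end{proof}

We can now prove the main theorem of this section. The choice of signs on the two triangles follows \cite[Section 3]{FGorth}.

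\begin{theorem}\label{main}
Let $\G$ be a non-compact locally compact quantum group and let $\kappa=\kappa(\G)$. There is a linear contraction $\mathcal T\colon\ell^\infty(\kappa)\to\UC(\G)$ such that
\[\|\mathcal Tv-f\|\ge\|v\|_\infty\qquad\text{for all }v\in\ell^\infty(\kappa)\text{ and }f\in\W(\G).\]
In particular, $\ell^\infty(\kappa)$ embeds isometrically in $\Li/\W(\G)$.
\end{theorem}

\begin{proof}
Fix $\omega\in P(\G)$. We apply Lemma \ref{translates} with the following rule. Given $(\theta_\beta)_{\beta<\gamma}$, put $a_\beta=\theta_\beta*\omega\in P(\G)$ and
\[F_\gamma=\{(\omega*a_\beta,\ \omega*\omega):\beta<\gamma\}\cup\{(\omega,\ \omega*a_\beta*\omega):\beta<\gamma\}.\]
The corresponding translates of $\theta_\gamma$ are $\omega*a_\beta*a_\gamma*\omega$ and $\omega*a_\gamma*a_\beta*\omega$. So we obtain normal states $(a_\gamma)_{\gamma<\kappa}$ and orthogonal projections $(p_\gamma)_{\gamma<\kappa}$ with
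\begin{equation}\label{triangles}
(\omega*a_\alpha*a_\beta*\omega)(p_{\gamma})\ge1-\epsilon_\gamma\qquad\text{whenever }\alpha\ne\beta\text{ and }\gamma=\max(\alpha,\beta).
\end{equation}

Partition $\kappa$ into sets $I_\xi$ and $I'_\xi$, $\xi<\kappa$, each of cardinality $\kappa$ and hence cofinal. For $v\in\ell^\infty(\kappa)$, define $z(v)\in\ell^\infty(\kappa)$ by
\begin{equation}\label{signs}
z(v)_\gamma=\begin{cases}-v_\xi,&\text{if }\gamma\in I_\xi,\\ \phantom{-}v_\xi,&\text{if }\gamma\in I'_\xi.\end{cases}
\end{equation}
With the notation of Lemma \ref{sum}, define $\mathcal Tv\in\Li$ by
\[\langle\mathcal Tv,\mu\rangle=\langle P_{z(v)},\omega*\mu*\omega\rangle\qquad(\mu\in\Lo).\]
The map $\mathcal T$ is a linear contraction. The element $\mathcal Tv$ comes from $P_{z(v)}$ by applying the commuting maps $(\omega\otimes\iota)\Delta$ and $(\iota\otimes\omega)\Delta$, so it lies in $\UC(\G)$.

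Fix $\xi<\kappa$, and let $\alpha\in I_\xi$ and $\beta\in I'_\xi$. By \eqref{triangles} and Lemma \ref{sum},
\begin{align*}
|\langle\mathcal Tv,a_\alpha*a_\beta\rangle-v_\xi|&\le2\epsilon_\beta\|v\|_\infty\qquad\text{if }\alpha<\beta,\\
|\langle\mathcal Tv,a_\alpha*a_\beta\rangle+v_\xi|&\le2\epsilon_\alpha\|v\|_\infty\qquad\text{if }\beta<\alpha.
\end{align*}
Take ultrafilters on $I_\xi$ and $I'_\xi$ that contain all final segments. The two iterated limits along them are $v_\xi$ and $-v_\xi$. Lemma \ref{dist} gives $\|\mathcal Tv-f\|\ge|v_\xi|$ for every $f\in\W(\G)$. It remains to take the supremum over $\xi$.
\end{proof}

\begin{corollary}\label{enar}
Let $\G$ be a locally compact quantum group.
\begin{enumerate}
\item If $\Lo$ is Arens regular, then $\G$ is compact.
\item If $\G$ is not compact and the density character of $\Lo$ is at most $\kappa(\G)$, then $\Lo$ is isometrically enAr. This applies when $\G$ is non-compact and $\Lo$ is separable, and when $\G$ is infinite and discrete.
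\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) is immediate from Theorem \ref{main}. For (2), evaluation on a dense subset of the unit ball of $\Lo$ embeds $\Li$ isometrically in $\ell^\infty(\kappa(\G))$. If $\G$ is infinite and discrete, then $\Co$ is an infinite $c_0$-sum of matrix algebras. The number of summands then equals both $\kappa(\G)$ and the density character of $\Lo$.
\end{proof}

\section{Co-amenable and amenable quantum groups}

In this section we prove that
\begin{enumerate}
\item the convolution algebra of an infinite co-amenable quantum group is never Arens regular, and
\item an amenable non-compact quantum group has exactly $2^{2^{\kappa(\G)}}$ invariant means.
\end{enumerate}
The density character of $\Lo$ can be much larger than $\kappa(\G)$. For (2) we must show that this difference disappears after one convolution. The next lemma does this without any structure theory. For compact $\G$ it recovers the fact that $\Lo$ is an ideal in its second dual \cite{runde08}.

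\begin{lemma}\label{compact}
Let $\G$ be a locally compact quantum group, $\omega\in\Lo$ and $c,e\in\Co$. Then
\[x\longmapsto c\,\bigl((\iota\otimes\omega)\Delta(x)\bigr)\,e\]
is a compact operator on $\Li$.
\end{lemma}

\begin{proof}
We first show that
\[K_{\omega,a}(x)=c\,(\iota\otimes\omega)\Delta(xa)\]
defines a compact operator for all $\omega\in\Lo$ and $a\in\Co$. We have $\|K_{\omega,a}\|\le\|c\|\|\omega\|\|a\|$. So we may assume that $a\in\Co\cap\mathfrak N_\varphi$ and that $\omega=\omega_{J\Lambda(b),\eta}$ with $b\in\mathfrak N_\varphi$ and $\eta\in H$.

Put $\zeta=Jb^*J\eta$. The identity $yJ\Lambda(b)=JbJ\Lambda(y)$ of modular theory gives
\[\omega(y)=\langle\Lambda(y),\zeta\rangle\qquad(y\in\mathfrak N_\varphi).\]
By (F3), for $y\in\mathfrak N_\varphi$ and $\mu\in\Lo$,
\[\mu\bigl((\iota\otimes\omega)\Delta(y)\bigr)=\omega\bigl((\mu\otimes\iota)\Delta(y)\bigr)=\bigl\langle(\mu\otimes\iota)(W^*)\Lambda(y),\zeta\bigr\rangle.\]
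That is, $(\iota\otimes\omega)\Delta(y)=(\iota\otimes\omega_{\Lambda(y),\zeta})(W^*)$.

Let $k$ be the projection of $H$ onto $\mathbb C\zeta$ and put $Z=(c\otimes k)W^*$. Then $Z\in\Co\otimes K(H)$ by (F3). Taking $y=xa$, we obtain
\[K_{\omega,a}(x)=(\iota\otimes\omega_{x\Lambda(a),\zeta})(Z).\]
For any $Y\in\Co\otimes K(H)$, the map $\xi\mapsto(\iota\otimes\omega_{\xi,\zeta})(Y)$ on $H$ has norm at most $\|Y\|\|\zeta\|$. It has finite rank when $Y$ is a finite sum of elementary tensors, so it is always compact. Since $x\mapsto x\Lambda(a)$ is bounded, $K_{\omega,a}$ is compact.

Now let $\omega\in\Lo$ be arbitrary. For $X\in\Co\otimes\Co$, consider the operator
\[x\longmapsto c\,(\iota\otimes\omega)\bigl(\Delta(x)X\bigr),\]
whose norm is at most $\|c\|\|\omega\|\|X\|$. When $X=\Delta(a)(d\otimes1)$ it is $x\mapsto K_{\omega,a}(x)d$, which is compact. By (F1) it is compact for every $X$.

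The choice $X=e\otimes b$, with $b\in\Co$, proves the lemma for the functional $\omega(\,\cdot\,b)$. These functionals converge in norm to $\omega$ as $b$ runs through an approximate unit.
\end{proof}

\begin{corollary}\label{density}
Let $\omega\in\Lo$.
\begin{enumerate}
\item If $\G$ is compact, then $\nu\mapsto\nu*\omega$ and $\nu\mapsto\omega*\nu$ are compact operators on $\Lo$.
\item If $\G$ is not compact, then $\Lo*\omega$ and $\omega*\Lo$ have density character at most $\kappa(\G)$.
\item $\G$ is compact if and only if $\UC(\G)\subseteq\W(\G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By (F4), it suffices to treat $\nu*\omega$ in (1) and (2). For $e\in\Co$, put $\nu_e=\nu(e\,\cdot\,e)$. The adjoint of $\nu\mapsto\nu_e*\omega$ is the operator of Lemma \ref{compact} with $c=e$. So $\nu\mapsto\nu_e*\omega$ is compact, and in particular has separable range.

Taking $e=1$ proves (1). For (2), let $e$ run through an approximate unit with $\kappa(\G)$ terms, and note that $\nu_e\to\nu$ in norm.

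If $\G$ is compact and $g=(\iota\otimes\omega)\Delta(x)$, then $\langle g,\mu*\nu\rangle=\langle x,\mu*(\nu*\omega)\rangle$. Hence $g\in\W(\G)$ by (1), and $\UC(\G)\subseteq\W(\G)$. The converse in (3) follows from Theorem \ref{main}.
\end{proof}

\subsection{Young's theorem}

We recall two facts. Preduals of von Neumann algebras are weakly sequentially complete. By a theorem of \"Ulger \cite{ulger}, a weakly sequentially complete, Arens regular Banach algebra with a bounded approximate identity is unital.

\begin{theorem}\label{young}
Let $\G$ be a co-amenable locally compact quantum group.
\begin{enumerate}
\item $\Lo$ is Arens regular if and only if $\G$ is finite.
\item If $\G$ is infinite and $\Lo$ is separable, then $\Lo$ is isometrically enAr.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\G$ is compact and $\Lo$ is unital, then the identity operator on $\Lo$ is compact by Corollary \ref{density}(1), and $\G$ is finite. Together with Corollary \ref{enar}(1) and \"Ulger's theorem, this proves the non-trivial implication in (1).

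For (2), Corollary \ref{enar}(2) allows us to assume that $\G$ is compact. We construct an orthogonal approximate identity and use it as in \cite[Section 3]{FGorth}. The algebra $\Co$ is separable, because the Peter--Weyl decomposition of the separable space $H$ has countably many summands. Let $\varepsilon$ be the identity of $M(\G)$. By the first paragraph, $\varepsilon\notin\Lo$.

Choose a dense sequence $(x_n)_{n\ge1}$ in the unit ball of $\ker\varepsilon$ and put $h=\sum_n2^{-n}x_n^*x_n$. The character $\varepsilon$ vanishes at $h$, and by the Cauchy--Schwarz inequality it is the only state of $\Co$ that does. So $0$ is in the spectrum of $h$. It is not an eigenvalue, since $\varepsilon$ is not normal. We can therefore find numbers $t_n$ decreasing to $0$ such that all the projections $p_n=\one_{(t_{n+1},t_n]}(h)$ are non-zero.

Pick $\nu_n\in P(\G)$ with $\nu_n(p_n)=1$. Then $\nu_n(h)\to0$, so $\nu_n\to\varepsilon$ weak$^*$ in $M(\G)$. For $\omega\in\Lo$, the sequences $\nu_n*\omega$ and $\omega*\nu_n$ converge weak$^*$ to $\omega$ by (F2). By Corollary \ref{density}(1), they converge in norm.

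Define $z(v)$ for $v\in\ell^\infty$ by \eqref{signs}, with $\kappa=\aleph_0$. Then
\[\lim_{n\in I_\xi}\lim_{m\in I'_\xi}\langle P_{z(v)},\nu_n*\nu_m\rangle=-v_\xi
\quad\text{and}\quad
\lim_{m\in I'_\xi}\lim_{n\in I_\xi}\langle P_{z(v)},\nu_n*\nu_m\rangle=v_\xi.\]
By Lemmas \ref{sum} and \ref{dist}, the map $v\mapsto P_{z(v)}+\W(\G)$ is an isometry. Finally, $\Li$ embeds isometrically in $\ell^\infty$ because $\Lo$ is separable.
\end{proof}

\subsection{Invariant means}

For $\mu\in\Lo$ and $m\in\Li^*$, write
\[(\mu\cdot m)(x)=m\bigl((\mu\otimes\iota)\Delta(x)\bigr),\qquad(m\cdot\mu)(x)=m\bigl((\iota\otimes\mu)\Delta(x)\bigr).\]
These are the weak$^*$ continuous extensions of left and right convolution by $\mu$. A state $m$ of $\Li$ is a \emph{left invariant mean} if $\mu\cdot m=m$ for all $\mu\in P(\G)$. Right and two-sided invariant means are defined in the same way. The quantum group is \emph{amenable} if it has a left invariant mean.

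The set $P(\G)$ is convex and weak$^*$ dense in the state space of $\Li$. Day's convexity argument therefore gives, for amenable $\G$, a net $(\nu_i)$ in $P(\G)$ with
\[\|\mu*\nu_i-\nu_i\|\to0\qquad\text{for all }\mu\in P(\G).\]
By (F4), there is also a net with the corresponding property on the right.

The lower bound below follows the scheme of \cite{chou76,LP,Hu95}, in which disjointly supported, almost invariant states are combined with ultrafilters. Lemma \ref{translates} provides the disjoint supports. Corollary \ref{density} reduces the number of invariance conditions to $\kappa(\G)$.

\begin{theorem}\label{means}
Let $\G$ be an amenable non-compact locally compact quantum group and let $\kappa=\kappa(\G)$. Then the sets of left, of right and of two-sided invariant means on $\Li$ all have cardinality $2^{2^\kappa}$. The last set contains an affinely homeomorphic copy of the state space of $\ell^\infty(\kappa)$, for the weak$^*$ topologies.
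\end{theorem}

\begin{proof}
Fix $\omega\in P(\G)$. By Corollary \ref{density}(2), the set
\[E=\{\omega\}\cup\bigl(P(\G)*\omega\bigr)\cup\bigl(\omega*P(\G)\bigr)\]
has a norm dense subset $D=\{\mu_\tau:\tau<\kappa\}$, listed with repetitions if necessary.

Let $m$ be a left invariant mean and let $(\nu_i)$ be a net in $P(\G)$ converging weak$^*$ to $m$. Then $\omega*\nu_i\to\omega\cdot m=m$, so $m$ lies in the weak$^*$ closure of $D$. The same holds for right invariant means. A Hausdorff space with a dense subset of cardinality at most $\kappa$ has at most $2^{2^\kappa}$ points. This proves the upper bound.

For the lower bound, we first note that a state $m$ is two-sided invariant as soon as
\begin{equation}\label{enough}
\mu_\tau\cdot m=m=m\cdot\mu_\tau\qquad\text{for all }\tau<\kappa.
\end{equation}
Indeed, these identities then hold for all elements of $E$. For $\mu\in P(\G)$ we get
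\[\mu\cdot m=\mu\cdot(\omega\cdot m)=(\mu*\omega)\cdot m=m,\]
and similarly $m\cdot\mu=m\cdot(\omega*\mu)=m$.

Let $\Sigma$ be the set of non-empty finite subsets of $\kappa$. For $s\in\Sigma$, choose $\nu_s,\nu_s'\in P(\G)$ with
\[\|\mu_\tau*\nu_s-\nu_s\|\le\frac1{|s|}\quad\text{and}\quad\|\nu'_s*\mu_\tau-\nu'_s\|\le\frac1{|s|}\qquad(\tau\in s).\]
Fix a bijection $\gamma\colon\Sigma\times\kappa\to\kappa$ and apply Lemma \ref{translates} with $F_{\gamma(s,\xi)}=\{(\nu_s,\nu'_s)\}$. We obtain normal states $\rho_{s,\xi}=\nu_s*\theta_{\gamma(s,\xi)}*\nu'_s$ and pairwise orthogonal projections $p_{\gamma(s,\xi)}$ such that
\begin{gather}
\rho_{s,\xi}(p_{\gamma(s,\xi)})\ge1-\epsilon_{\gamma(s,\xi)},\label{m1}\\
\|\mu_\tau*\rho_{s,\xi}-\rho_{s,\xi}\|\le\frac1{|s|},\qquad\|\rho_{s,\xi}*\mu_\tau-\rho_{s,\xi}\|\le\frac1{|s|}\qquad(\tau\in s).\label{m2}
\end{gather}

Let $\mathcal U$ be an ultrafilter on $\Sigma$ that contains all the sets $\{s:s\supseteq s_0\}$, $s_0\in\Sigma$. It is free. For $\xi<\kappa$, let $m_\xi$ be the weak$^*$ limit of $\rho_{s,\xi}$ along $\mathcal U$. By \eqref{m2} and \eqref{enough}, $m_\xi$ is a two-sided invariant mean.

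For $v\in\ell^\infty(\kappa)$, put $Q_v=\sum_{s,\xi}v_\xi\,p_{\gamma(s,\xi)}$. By \eqref{m1} and Lemma \ref{sum},
\[m_\xi(Q_v)=v_\xi\qquad(\xi<\kappa).\]
For a state $\sigma$ of $\ell^\infty(\kappa)$, define
\[m^\sigma(x)=\sigma\bigl((m_\xi(x))_{\xi<\kappa}\bigr)\qquad(x\in\Li).\]
This is a two-sided invariant mean, and $m^\sigma(Q_v)=\sigma(v)$. The map $\sigma\mapsto m^\sigma$ is thus affine, weak$^*$ continuous and injective on a compact set. Since there are $2^{2^\kappa}$ ultrafilters on $\kappa$, the lower bound follows.
\end{proof}

\begin{corollary}
A locally compact quantum group has exactly one left invariant mean if and only if it is compact.
\end{corollary}

\begin{proof}
If $\G$ is compact, its Haar state $\varphi$ is a normal two-sided invariant mean. Every left invariant mean $m$ then satisfies $m=\varphi\cdot m=\varphi$. The converse follows from Theorem \ref{means}.
\end{proof}

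\begin{remark}\label{classical}
For $\Li=L^\infty(G)$, Theorem \ref{means} is the theorem of Lau and Paterson. For $\Li=VN(G)$ with $G$ non-discrete it is Hu's theorem, because $\kappa(\G)$ is then the local weight $\chi$ of $G$.

To see this, note that a neighbourhood base at the identity gives an approximate unit of $C_r^*(G)$, so $\kappa(\G)\le\chi$. Conversely, let $E$ be the set of terms of an approximate unit, and let $\lambda$ be the left regular representation. The open sets $\{s\in G:\|\lambda(s)e-e\|<1/n\}$, for $e\in E$ and $n\ge1$, intersect in the identity alone. Local compactness gives $\chi\le|E|$.
\end{remark}

\section{The free quantum groups}

In this section we show that an infinite compact quantum group can have an Arens regular convolution algebra. We combine a Haagerup-type inequality with the growth of the dimensions of the irreducible representations. The second ingredient is the one behind the mixing inequality for quasirandom finite groups \cite{gowers}. It is absent for Fourier algebras of discrete groups, where all these dimensions are $1$.

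We first recall the facts that we need from \cite{woronowicz}. Let $\G$ be compact and of Kac type, which means that the Haar state $\varphi$ is a trace. Put $\|x\|_2=\|\Lambda(x)\|$. Let $\mathrm{Irr}(\G)$ index the irreducible unitary representations $u^\pi=(u^\pi_{ij})$, of dimensions $d_\pi$. Their coefficients span a dense subspace of $\Co$, and
\[\Delta(u^\pi_{ij})=\sum_ku^\pi_{ik}\otimes u^\pi_{kj}.\]
The vectors $\sqrt{d_\pi}\,\Lambda(u^\pi_{ij})$ form an orthonormal basis of $H$.

For $\mu\in M(\G)$, let $\widehat\mu(\pi)$ be the matrix $(\mu(u^\pi_{ij}))_{i,j}$. Then $\widehat{\mu*\nu}(\pi)=\widehat\mu(\pi)\widehat\nu(\pi)$. We write $\|\cdot\|_\HS$ for the unnormalized Hilbert--Schmidt norm.

\begin{theorem}\label{regular}
Let $\G$ be a compact quantum group of Kac type, and let $\mathrm{Irr}(\G)$ be partitioned into non-empty finite sets $S_0,S_1,\dots$. Let $\mathcal P_n$ be the span of the coefficients of the members of $S_n$, and put $D_n=\min_{\pi\in S_n}d_\pi$. Suppose that there are constants $R_n$ with
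\[\|x\|\le R_n\|x\|_2\quad(x\in\mathcal P_n)\qquad\text{and}\qquad\sum_nR_n^2D_n^{-1/2}<\infty.\]
Then the set $\{\mu*\nu:\mu,\nu\in M(\G),\ \|\mu\|,\|\nu\|\le1\}$ is a relatively norm compact subset of $\Lo$, and $\Lo$ is Arens regular.
\end{theorem}

\begin{proof}
For $\mu\in M(\G)$, let $N_n(\mu)$ be the norm of its restriction to the Hilbert space $(\mathcal P_n,\|\cdot\|_2)$. By orthonormality and the hypothesis,
\[N_n(\mu)^2=\sum_{\pi\in S_n}d_\pi\|\widehat\mu(\pi)\|_\HS^2\le R_n^2\|\mu\|^2.\]
In particular, $\|\widehat\mu(\pi)\|_\HS\le R_nD_n^{-1/2}\|\mu\|$ for $\pi\in S_n$. The Hilbert--Schmidt norm is submultiplicative, so
\begin{equation}\label{gain}
N_n(\mu*\nu)\le\Bigl(\max_{\pi\in S_n}\|\widehat\mu(\pi)\|_\HS\Bigr)N_n(\nu)\le R_n^2D_n^{-1/2}\|\mu\|\|\nu\|.
\end{equation}

Let $\eta\in\Lambda(\mathcal P_n)$ be the vector with $(\mu*\nu)(x)=\langle\Lambda(x),\eta\rangle$ for $x\in\mathcal P_n$, and put $B_n(\mu,\nu)=\omega_{\Lambda(1),\eta}\in\Lo$. This functional agrees with $\mu*\nu$ on $\mathcal P_n$ and vanishes on $\mathcal P_k$ for $k\ne n$. The map $B_n$ is bilinear and has finite dimensional range. It depends only on the restrictions of $\mu$ and $\nu$ to $\mathcal P_n$. By \eqref{gain}, $\|B_n\|\le R_n^2D_n^{-1/2}$.

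The series $\sum_nB_n(\mu,\nu)$ therefore converges in $\Lo$, uniformly on bounded sets. Its sum agrees with $\mu*\nu$ on all coefficients, so it equals $\mu*\nu$. The first assertion follows.

Now let $f\in\Li$, and let $(a_\alpha)$ and $(b_\beta)$ be bounded families in $\Lo$. Along ultrafilters, their restrictions to the finite dimensional space $\mathcal P_n$ converge in norm. So the two iterated limits of $\langle f,B_n(a_\alpha,b_\beta)\rangle$ agree for each $n$. By uniform convergence of the series, the same holds for $\langle f,a_\alpha*b_\beta\rangle$. Hence $f\in\W(\G)$.
\end{proof}

We apply this to Wang's free orthogonal, free unitary and quantum permutation groups $O_N^+$, $U_N^+$ and $S_N^+$ \cite{wang95,wang98}. All of them are compact and of Kac type. The quantum groups $O_1^+$ and $S_N^+$ for $N\le3$ are finite, and $U_1^+$ is the circle. The others are infinite, and we use the following results about them.
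\begin{enumerate}
\item[(a)] The irreducible representations of $O_N^+$ are indexed by $n\ge0$, with $d_0=1$, $d_1=N$ and $d_{n+1}=Nd_n-d_{n-1}$ \cite{banica96}. Those of $S_N^+$ are also indexed by $n\ge0$, with $d_0=1$, $d_1=N-1$ and $d_{n+1}=(N-2)d_n-d_{n-1}$ \cite{banica99}. In both cases we take $S_n=\{n\}$.
\item[(b)] The irreducible representations of $U_N^+$ are indexed by the words in two letters, and each letter has dimension $N$. If $w$ is a word and $l$ is a letter, then $w\otimes l$ is either $wl$ or $wl\oplus w'$, where $w'$ is $w$ without its last letter \cite{banica97}. We take for $S_n$ the set of words of length $n$.
\item[(c)] With these partitions, the constants $R_n$ of Theorem \ref{regular} can be taken to grow polynomially. This is the property of rapid decay. It was proved by Vergnioux \cite{vergnioux} for $O_N^+$ and $U_N^+$ with $N\ge3$, and by Brannan \cite{brannan} for $S_N^+$ with $N\ge5$.
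\item[(d)] $O_2^+$ and $S_4^+$ are co-amenable \cite{banica97,banica99}.
\item[(e)] Let $u$ and $v$ be the fundamental representations of $U_N^+$ and $O_N^+$, and let $z$ be the generator of $C(\mathbb T)$. Then $u_{ij}\mapsto zv_{ij}$ embeds $C_0(U_N^+)$ in the reduced free product of $C(\mathbb T)$ and $C_0(O_N^+)$ \cite{banica97}.
\end{enumerate}

\begin{corollary}\label{freecor}
Let $N\ge1$.
\begin{enumerate}
\item $L^1(O_N^+)$ is Arens regular if and only if $N\ne2$.
\item $L^1(S_N^+)$ is Arens regular if and only if $N\ne4$.
\item $L^1(U_N^+)$ is Arens regular if and only if $N\ge3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Finite dimensional algebras are Arens regular. Consider $O_N^+$ or $U_N^+$ with $N\ge3$, or $S_N^+$ with $N\ge5$. By (a), (b) and induction, the dimension at least doubles at each step, so $D_n\ge2^n$. By (c), Theorem \ref{regular} applies.

The quantum groups $O_2^+$, $S_4^+$ and $U_1^+$ are infinite and co-amenable. Their algebras are not Arens regular, by Theorem \ref{young}.

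It remains to treat $U_2^+$. The elements $u_{ij}^*u_{kl}$ generate a unital $C^*$-subalgebra of $C_0(U_2^+)$, which is the reduced algebra of a compact quantum group $\mathbb H$ for the restricted comultiplication. By (e), it is isomorphic to the subalgebra of $C_0(O_2^+)$ generated by the products $v_{ij}v_{kl}$. That subalgebra is infinite dimensional, and by (d) the counit is bounded on it. So $\mathbb H$ is infinite and co-amenable, and $L^1(\mathbb H)$ is not Arens regular by Theorem \ref{young}. Restriction of functionals is a contractive homomorphism of $L^1(U_2^+)$ onto $L^1(\mathbb H)$. Since Arens regularity passes to quotients, $L^1(U_2^+)$ is not Arens regular.
\end{proof}

\end{document}
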